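\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mr}{\mathrm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\def\Hom{{\rm Hom}}
\def\Irr{{\rm Irr}}
\def\Lie{{\rm Lie}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\SO{{\rm SO}}
\def\SU{{\rm SU}}
\def\U{{\rm U}}
\def\Fr{{\rm Fr}}
\def\Nrd{{\rm Nrd}}

\begin{document}

\title{On the $C^*$-algebra of bounded Langlands parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a quasi-split reductive $p$-adic group. The compact form $H$ of its dual group acts on the space $X$ of bounded Langlands parameters. We show that $C_0(X)\rtimes H$ has a filtration whose subquotients $A_b$ are indexed by the Kottwitz set $B(G)$, and that this filtration splits in K-theory.

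For $\GL_n$, $\SL_n$ and all symplectic, special orthogonal and unitary groups, we prove that $A_b$ is Morita equivalent to the reduced $C^*$-algebra of the group $G_b$, by an equivalence that induces the local Langlands correspondence. With the Baum--Connes isomorphism, this identifies the equivariant K-homology of the buildings of all the $G_b$ with the equivariant K-theory of $X$, integrally. We also treat the Iwahori--Hecke algebras of split groups with connected centre, and we show that torsion of every order occurs in the K-theory of $p$-adic special linear groups.
\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a non-archimedean local field $F$ and a quasi-split connected reductive $F$-group $G$. The tempered representations of $G(F)$ are organized by the reduced $C^*$-algebra $C_r^*(G(F))$, a completion of the Hecke algebra. This algebra remembers more than the set of irreducible tempered representations. It also records their topology, the cocycles of the intertwining operators, and the K-groups that appear in the Baum--Connes conjecture. In \cite{Sol1} Solleveld showed that many of its blocks are Morita equivalent to completions of affine Hecke algebras, and deduced that its K-theory is free abelian for classical groups.

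The local Langlands correspondence describes the same representations by bounded parameters with enhancements. One would like to know whether the Galois side also determines
\begin{enumerate}[(i)]
\item the algebra $C_r^*(G(F))$, up to Morita equivalence;
\item its K-theory, including torsion.
\end{enumerate}
Aubert, Baum, Plymen and Solleveld pointed out the difficulty in \cite[\S 4.3]{ABPS}: it is unclear what the K-theory of the space of enhanced bounded parameters should be, ``because there is no convenient algebra in sight''. We provide such an algebra.

Let $H$ be the compact form of the dual group $\widehat G$, and let $X$ be the space of Langlands parameters with values in the compact form of the L-group. We study
\[
A(G)=C_0(X)\rtimes H .
\]
Its irreducible representations are the classes of pairs $(\phi,\rho)$, with $\rho$ an irreducible representation of the entire centralizer $H_\phi$. There are too many of these for $G(F)$ alone. As in the work of Fargues and Scholze \cite{FaSc}, the others belong to the groups $G_b$ with $b$ in the Kottwitz set $B(G)$. Each $G_b$ is the group of $F$-points of an inner form of a Levi subgroup, and $G_1=G(F)$. We write $\nu_b$ for the Newton point of $b$.

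\begin{thmintro}\label{thm:A} \textup{(see Theorems \ref{thm:filt} and \ref{thm:split})}\\
For every quasi-split $G$, the algebra $A(G)$ has an exhaustive filtration by ideals $I_r$, with $I_r/I_{<r}\cong\bigoplus_{|\nu_b|=r}A_b$. The irreducible representations of $A_b$ are the enhanced bounded parameters for $G_b$. There is a natural isomorphism $\bigoplus_{b\in B(G)}K_*(A_b)\cong K_H^*(X)$.
\end{thmintro}

Our main result identifies these subquotients.

\begin{thmintro}\label{thm:B} \textup{(see Theorems \ref{thm:typeA}, \ref{thm:classical} and Corollary \ref{cor:BC})}\\
Let $F$ have characteristic zero. Let $G$ be $\GL_n$, $\SL_n$, or a quasi-split symplectic, special orthogonal or unitary group. For every $b\in B(G)$ there is a Morita equivalence
\[
C_r^*(G_b)\sim_M A_b
\]
which induces the tempered local Langlands correspondence. Consequently, with $\mc B(G_b)$ the extended Bruhat--Tits building,
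\[
\bigoplus_{b\in B(G)}K_*^{G_b}(\mc B(G_b))\;\cong\;\bigoplus_{b\in B(G)}K_*(C_r^*(G_b))\;\cong\;K_H^*(X).
\]
\end{thmintro}

This settles (i) and (ii) for these groups, in all depths and all residual characteristics. For $G=\GL_1$ it is local class field theory: $X$ is the dual of $F^\times$, $B(G)=\Z$ and $A(G)=\bigoplus_\Z C^*(F^\times)$. In general it is an operator algebraic counterpart of the categorical conjecture of \cite{FaSc}.

The Langlands correspondence for general linear and classical groups is an input to our proof. For $\SL_n$ the labelling inside the packets involves choices, as in \cite{HiSa}. For $\SO_{2n}$ we obtain a refinement, again with choices, of the usual correspondence modulo outer automorphisms.

We expect Theorem \ref{thm:B} to hold for every $G$, but we do not prove that. For exceptional groups our evidence is the next result.

\begin{thmintro}\label{thm:C} \textup{(see Theorem \ref{thm:Iwahori})}\\
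Let $G$ be split with connected centre. The $C^*$-completion of its Iwahori--Hecke algebra is Morita equivalent to an ideal of $A_1$, compatibly with the Kazhdan--Lusztig classification.
\end{thmintro}

The integral coefficients in Theorem \ref{thm:B} matter, because the freeness theorem of \cite{Sol1} fails badly for special linear groups.

\begin{thmintro}\label{thm:D} \textup{(see Theorem \ref{thm:torsion})}\\
Let $F$ have characteristic zero and suppose that $\mf o_F^\times$ has a character of order $m\geq2$. Then $\Z/m\Z$ is a direct summand of $K_0(C_r^*(\SL_n(F)))$ for $n=2m^2+m$.
\end{thmintro}

We turn to earlier work. On the $p$-adic side, the reduced $C^*$-algebra was described by Plymen \cite{Ply}, and its Morita class was studied in \cite{AfAu,ClCr}. General formulas for its K-theory were found by Solleveld \cite[Corollary 6.26]{Sol2} and by Clare and Crisp \cite{ClCr}. They involve representations of Levi subgroups and cocycles defined by intertwining operators, whereas $A_b$ is defined from the L-group alone. Aubert and Plymen \cite{AuPl} exhibited a Klein bottle in the tempered dual of $\SL_8$. The flat manifolds behind Theorem \ref{thm:D} are of the same kind.

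On the Galois side, the bijection between irreducible representations that underlies Theorem \ref{thm:A} is due to Bertoloni Meli and Oi \cite{BMO}. We show that it comes from isomorphisms of $C^*$-algebras. The splitting in K-theory is a topological analogue of the semiorthogonal decompositions in \cite{SVdB} and \cite{BMK}, and the idea of ordering the strata by weights comes from that theory. The equivariant K-theory of a connected compact group with torsion-free fundamental group, acting on itself, was computed in \cite{BrZh}. For algebraic forms of the categorical correspondence we refer to \cite{FaSc,Zhu,HSX}, and for algebraic relatives of Theorem \ref{thm:C} to \cite{BrKa,BKK}. Our proofs do not use these categorical results.

The paper is arranged as follows. Section \ref{sec:param} concerns the Galois side and proves Theorem \ref{thm:A}. Section \ref{sec:group} fixes a normalization of intertwining operators. In Section \ref{sec:Morita} we show that a Morita equivalence exists once the L-packets can be arranged in equivariant Hilbert bundles. Sections \ref{sec:typeA}--\ref{sec:Iwahori} construct such bundles, and Section \ref{sec:K} draws the consequences for K-theory.

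\section{Langlands parameters}\label{sec:param}

Let $\Gamma$ be the Galois group of the splitting field of $G$. It preserves a pinning of $\widehat G$, and hence the corresponding compact form $H$. We fix an $H\rtimes\Gamma$-invariant inner product on $\mf h=\Lie(H)$.

Put $L_F=W_F\times\SU(2)$. It is generated by the compact open subgroup $J=I_F\times\SU(2)$ and a Frobenius element $\Fr$. Let $X=X(G)$ be the space of continuous homomorphisms $L_F\to H\rtimes\Gamma$ over $\Gamma$, with the compact-open topology. The $H$-orbits in $X$ are the equivalence classes of bounded L-parameters. The stabilizer $H_\phi$ is a maximal compact subgroup of $Z_{\widehat G}(\phi)$.

For a standard Levi subgroup $M$ we have $H_M=H\cap\widehat M$ and $X(M)\subset X$. We write $Z_M=Z(H_M)^\Gamma$.

\begin{lem}\label{lem:frame}
$X$ is a countable disjoint union of compact $H$-manifolds. There is an $H$-equivariant isomorphism $TX\cong X\times\mf h$, which restricts to the analogous isomorphism for every $X(M)$.
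\end{lem}
\begin{proof}
Sufficiently close homomorphisms from a compact group to a Lie group are conjugate under the identity component. So the restrictions $\iota=\phi|_J$ form countably many open $H$-orbits. For given $\iota$, the possible values of $\phi(\Fr)$ form a coset of $Z_H(\iota)$. Hence $X$ is a disjoint union of manifolds $H\times_{Z_H(\iota)}Z_H(\iota)\phi(\Fr)$.

Write $\xi\in\mf h$ as $\xi_1+\xi_2$, with $\xi_1\in\Lie\,Z_H(\iota)$ and $\xi_2$ orthogonal to this subalgebra. Multiply $\phi(\Fr)$ on the left by $\exp(t\xi_1)$, and conjugate the resulting parameter by $\exp(t\xi_2)$. The derivative at $t=0$ gives the isomorphism $\mf h\to T_\phi X$.
\end{proof}

\subsection{The crossed product} \

Let $\mf H$ be a separable unitary representation of $H$ which contains every irreducible representation. We use the model
\[
A(G)=C_0(X,\mf K(\mf H))^H ,
\]
where $\mf K$ denotes compact operators. For $\mf H=L^2(H)$ this is $C_0(X)\rtimes H$, and other choices give canonically Morita equivalent algebras. We define $A(M)$ with the same space $\mf H$. By \cite{Jul}, $K_*(A(G))$ is the equivariant K-theory $K_H^*(X)$ with compact supports.

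The algebra $A(G)$ is liminal. Its irreducible representations are the spaces $\Hom_{H_\phi}(\rho,\mf H)$, where $(\phi,\rho)$ runs through the $H$-orbits of pairs with $\phi\in X$ and $\rho\in\Irr(H_\phi)$. We will use the following Stone--Weierstrass theorem \cite[\S 11.1]{Dix}.
\begin{itemize}
\item[(SW)] Let $B$ be a $C^*$-subalgebra of a liminal $C^*$-algebra $C$. If the irreducible representations of $C$ remain irreducible and pairwise inequivalent on $B$, then $B=C$.
\end{itemize}

\subsection{The Newton filtration} \

Let $S\subset H$ be a closed subgroup and let $\rho\in\Irr(S)$. With the inner product we regard the weights of $\rho$, for all maximal tori, as elements of $\Lie(S)$. Let $|\rho|$ be their maximal norm, and call the weights of that norm extremal. Since
\[
|\rho|=\max\{\|d\rho(\xi)\|:\xi\in\Lie(S),\ |\xi|=1\},
\]
this number does not increase when we pass to a constituent of a restriction of $\rho$. We say that a representation $\tau$ has \emph{slope} $\lambda$ if $d\tau(\xi)$ is the scalar $i(\lambda,\xi)$ for all $\xi$.

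For an extremal weight $\lambda$, let $\rho_\lambda$ be the eigenspace of $d\rho(\lambda)$ for the eigenvalue $i|\lambda|^2$. It is a representation of the centralizer $S_\lambda$. We recall highest weight theory for disconnected groups, compare \cite{AHR}.

\begin{lem}\label{lem:hw}
The map $\rho\mapsto(\lambda,\rho_\lambda)$ is a bijection from $\Irr(S)$ to the set of $S$-orbits of pairs $(\lambda,\tau)$, where $\lambda\in\Lie(S)$ and $\tau\in\Irr(S_\lambda)$ has slope $\lambda$.
\end{lem}
\begin{proof}
For connected $S$ this is the Cartan--Weyl theorem. In general the constituents of $\rho|_{S^\circ}$ form one $S$-orbit, and hence so do the extremal weights. Let $V\in\Irr(S^\circ)$ have extremal weight $\lambda$. Its stabilizer in $S$ is $S^\circ S_\lambda$, so Clifford theory reduces us to $V$-isotypic representations of that group. On these, taking the above eigenspace is an equivalence onto the representations of $S_\lambda$ of slope $\lambda$. Its inverse is holomorphic induction over the flag manifold $S^\circ S_\lambda/S_\lambda$.
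\end{proof}

A character $\kappa$ of $Z_M$ has a slope $\nu_\kappa\in\Lie(Z_M)$. By \cite[\S 5.1]{Kot}, see also \cite[\S 2.1]{BMO}, we may identify $B(G)$ with the set of pairs $b=(M,\kappa)$ such that $\nu_b:=\nu_\kappa$ is dominant and has centralizer $H_M$ in $H$. Then $G_b$ is the inner form of $M$ determined by $\kappa$, and $b$ is called basic if $M=G$. Only finitely many $b$ have $|\nu_b|$ below a given bound.

We call a pair $(\phi,\tau)$ for $M$ \emph{$\kappa$-basic} if $Z_M$ acts on $\tau$ by $\kappa$ and $\tau$ has slope $\nu_\kappa$. These pairs are the enhanced bounded parameters for $G_b$ in the sense of \cite[Conjecture F]{Kal}.

Let $I_r=I_r(G)\subset A(G)$ be the intersection of the kernels of the $(\phi,\rho)$ with $|\rho|>r$.

\begin{lem}\label{lem:open}
The irreducible representations of $I_r$ are precisely the $(\phi,\rho)$ with $|\rho|\leq r$.
\end{lem}
\begin{proof}
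Suppose that $|\rho|\leq r$, and let $e$ be the projection onto a copy of $\rho$ in $\mf H$. Choose a slice at $\phi$ and an $H_\phi$-invariant bump function $c$ on it, with $c(\phi)=1$. For $\phi'$ in the slice put $a(h\phi'h^{-1})=c(\phi')heh^{-1}$, and extend $a$ by zero. As $H_{\phi'}\subset H_\phi$, only constituents of restrictions of $\rho$ are involved. So $a\in I_r$, and $a$ is nonzero in $(\phi,\rho)$.
\end{proof}

The decomposition of $\mf H$ under $Z_M$ gives $A(M)=\bigoplus_\kappa A(M)^\kappa$. For $b=(M,\kappa)$ we define
\[
A_b=A_\kappa(M):=A(M)^\kappa\cap I_{|\nu_\kappa|}(M).
\]
If $Z_M$ acts on $\tau$ by $\kappa$, then every weight of $\tau$ projects orthogonally to $\nu_\kappa\in\Lie(Z_M)$. So $|\tau|\geq|\nu_\kappa|$, with equality exactly when $\tau$ has slope $\nu_\kappa$. Therefore $\Irr(A_b)$ is the set of $H_M$-orbits of $\kappa$-basic pairs.

Restriction to $X(M)$ and to the $\kappa$-isotypic part of $\mf H$ is a homomorphism
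\[
\mr{res}_b:A(G)\to A(M)^\kappa .
\]

\begin{thm}\label{thm:filt}
The numbers $|\rho|$ lie in the discrete set $\{|\nu_b|:b\in B(G)\}$. Let $I_{<r}$ be the union of the $I_{r'}$ with $r'<r$. The maps $\mr{res}_b$ induce an isomorphism
\[
I_r/I_{<r}\longrightarrow\bigoplus\nolimits_{|\nu_b|=r}A_b .
\]
\end{thm}
\begin{proof}
Take a pair $(\phi,\rho)$ and an extremal weight of $\rho$. After conjugation by $H$ this weight is a dominant element $\nu$. It is fixed by $\phi(L_F)$, which surjects onto $\Gamma$. So every $\gamma\nu$ with $\gamma\in\Gamma$ is dominant and $H$-conjugate to $\nu$, and therefore equals $\nu$. The centralizer of $\nu$ in $H\rtimes\Gamma$ is then $H_M\rtimes\Gamma$ for a standard Levi subgroup $M$, and $\phi\in X(M)$. By Lemma \ref{lem:hw}, the map $(\phi,\rho)\mapsto(\phi,\rho_\nu)$ is a bijection
\begin{equation}\label{eq:bij}
\{(\phi,\rho):|\rho|=r\}/H\longrightarrow\bigsqcup\nolimits_{|\nu_b|=r}\Irr(A_b).
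\end{equation}
This proves the first claim.

Let $|\nu_b|=r$ and $(\phi,\tau)\in\Irr(A(M)^\kappa)$. Its composition with $\mr{res}_b$ is the direct sum of the $(\phi,\rho)$, with multiplicities $\dim\Hom_{(H_M)_\phi}(\tau,\rho)$. Suppose that $\rho$ occurs and that $|\rho|\leq r$. As $d\tau(\nu_b)=ir^2$, the element $\nu_b$ is an extremal weight of $\rho$ and every copy of $\tau$ lies in $\rho_{\nu_b}$. By Lemma \ref{lem:hw}, $\tau=\rho_{\nu_b}$. Hence $\tau$ is $\kappa$-basic, $\rho$ is unique, and its multiplicity is one.

It follows that $\mr{res}_b$ kills $I_{<r}$ and maps $I_r$ into $A_b$. Moreover, pullback along $\bigoplus_b\mr{res}_b$ preserves irreducibility and is inverse to \eqref{eq:bij}. The map in the theorem is therefore injective, and it is surjective by (SW).
\end{proof}

\subsection{Splitting in K-theory} \

Let $b=(M,\kappa)$ and $\nu=\nu_b$. Consider the proper map
\[
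f:\ W=H\times_{H_M}X(M)=\{(\phi,\lambda)\in X\times\mr{Ad}(H)\nu:\lambda\in\Lie(H_\phi)\}\longrightarrow X .
\]
By Lemma \ref{lem:frame}, both $TW$ and $TX$ are equivariantly trivial with fibre $\mf h$. Work over one compact piece of $X$, and embed $W$ equivariantly in a complex representation $U$ of $H$. After adding $\mf h\otimes\C$ to $U$, the trivializations identify a tubular neighbourhood of $W$ in $X\times U$ with $W\times U$. Bott periodicity \cite{Seg} and extension by zero give the Gysin map
\[
f_!:K_H^*(W)\cong K_H^*(W\times U)\to K_H^*(X\times U)\cong K_H^*(X).
\]
Let $t_b$ be the composite
\[
K_*(A_b)\to K_{H_M}^*(X(M))=K_H^*(W)\xrightarrow{\,f_!\,}K_H^*(X).
\]
For basic $b$ it is induced by the inclusion $A_b\subset A(G)$.

\begin{lem}\label{lem:tri}
Let $b,b'\in B(G)$ be non-basic, with $|\nu_{b'}|\geq|\nu_b|$, and let $y\in K_*(A_b)$. Then $\mr{res}_{b'}t_b(y)=0$ if $b'\neq b$, while $\mr{res}_b t_b(y)$ is the image of $y$ in $K_*(A(M)^\kappa)$.
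\end{lem}
\begin{proof}
Write $b'=(M',\kappa')$ and $\nu'=\nu_{b'}$. Let $C$ be the closure of $\exp(\R\nu')$, so that $X^C=X(M')$. The torus $C$ is central in $H_{M'}$. Hence the $H_{M'}$-equivariant K-groups of $X^C$ and $W^C$ are graded by $\R$, according to the eigenvalues of $-i\nu'$. The summand $K_*(A(M')^{\kappa'})$ has degree $|\nu'|^2$.

Write $U=U^C\oplus U'$ and take $C$-fixed points in the construction of $f_!$. The Bott class of $U$ restricts to that of $U^C$, times the Euler class $e(U')=\sum_j(-1)^j\Lambda^jU'$. So
\[
e(U')\cdot f_!(y)|_{X^C}=e(U')\cdot f^C_!(y|_{W^C}),
\]
where $f^C:W^C\to X^C$ carries the $C$-fixed parts of the trivializations. The term of highest degree in $e(U')$ is, up to sign, a one-dimensional representation. Multiplication by $e(U')$ is therefore injective, and
\begin{equation}\label{eq:fixed}
f_!(y)|_{X^C}=f^C_!(y|_{W^C}).
\end{equation}
The map $f^C_!$ preserves degrees.

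The function $(\phi,\lambda)\mapsto(\lambda,\nu')$ is locally constant on $W^C$, because $H_{M'}$ has finitely many orbits in $\mr{Ad}(H)\nu\cap\Lie(H_{M'})$. The class $y$ comes from an ideal whose representations at $(\phi,\lambda)$ all have slope $\lambda$. So $y|_{W^C}$ is homogeneous of degree $(\lambda,\nu')$ on each component of $W^C$.

Since $|\lambda|=|\nu|\leq|\nu'|$, the equality $(\lambda,\nu')=|\nu'|^2$ forces $\lambda=\nu'$. Then $\nu=\nu'$ and $M=M'$. The part $\{\lambda=\nu\}$ of $W^C$ is $X(M)$. On it $f^C$ is the identity, and by Lemma \ref{lem:frame} it preserves the trivializations. Thus the component of \eqref{eq:fixed} in degree $|\nu'|^2$ is the image of $y$ if $\nu=\nu'$, and zero otherwise. Finally, $Z_M$ acts on that image by $\kappa$.
\end{proof}

\begin{thm}\label{thm:split}
The map $\bigoplus_b t_b:\bigoplus_{b\in B(G)}K_*(A_b)\to K_H^*(X)$ is an isomorphism.
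\end{thm}
\begin{proof}
We use induction on $\dim G$. So we may assume that
\begin{equation}\label{eq:inj}
K_*(A_\kappa(M))\to K_*(A(M)^\kappa)\quad\text{is injective for }M\neq G .
\end{equation}
All our maps respect the decomposition under $Z_G$, and we work in a single summand $A(G)^{\kappa_0}$. It contains exactly one basic stratum. Every other stratum in it has a Newton point of strictly larger norm.

Let $b$ be non-basic, $r=|\nu_b|$ and $y\in K_*(A_b)$. By the continuity of K-theory, $t_b(y)$ comes from some $z\in K_*(I_s)$ with $s\geq r$. By Theorem \ref{thm:filt} and \eqref{eq:inj}, the image of $z$ in $K_*(I_s/I_{<s})$ is determined by the classes $\mr{res}_{b'}t_b(y)$ with $|\nu_{b'}|=s$. If $s>r$ these vanish by Lemma \ref{lem:tri}, so $z$ comes from $K_*(I_{<s})$. After finitely many steps we reach $s=r$. Then the same argument shows that $z$ maps to $y\in K_*(I_r/I_{<r})$.

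Thus every map $K_*(I_r)\to K_*(I_r/I_{<r})$ is surjective, and the six-term sequences break into short exact sequences. The groups $K_*(I_r)$ form an exhaustive filtration of $K_*(A(G)^{\kappa_0})$. The map $\bigoplus_b t_b$ respects the filtrations and is an isomorphism on the graded pieces.
\end{proof}

\section{Reductive $p$-adic groups}\label{sec:group}

In this section $G$ is any reductive $p$-adic group. Let $\sigma$ be a unitary discrete series representation of a Levi subgroup $M$, and let $I_P(\sigma)$ denote unitary parabolic induction. For parabolic subgroups $P,P'$ with Levi factor $M$ there are unitary intertwining operators
\[
R_{P'|P}(\sigma):I_P(\sigma)\to I_{P'}(\sigma),\qquad R_{P''|P'}R_{P'|P}=R_{P''|P}.
\]
They vary continuously under unitary unramified twists of $\sigma$, and they are compatible with induction in stages \cite[Theorem 2.1]{Art1}, \cite[\S V.2]{Wal}.

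We need a normalization without arbitrary choices. Let $P,P'$ be adjacent and let $J_{P'|P}$ be the standard intertwining operator. Then $J_{P'|P}^*J_{P'|P}$ acts on $I_P(\sigma\otimes\chi)$ as a nonnegative rational function $j(z)$ of $z=\chi(h)$. Here $h$ is the $P$-positive generator of the rank one lattice attached to the wall between $P$ and $P'$.

By the Fej\'er--Riesz theorem, there is a unique rational function $r$ without zeros or poles in $|z|<1$ such that $r(0)>0$ and $|r|^2=j$ on $|z|=1$. We put $R_{P'|P}=r^{-1}J_{P'|P}$. This does not depend on the base point $\sigma$, and exchanging $P$ and $P'$ replaces $r$ by its complex conjugate. For general $P,P'$ one multiplies along a minimal gallery.

By the uniqueness of $r$, the operators $R_{P'|P}$ commute with
\begin{equation}\label{eq:natural}
\begin{array}{l}
\text{isomorphisms of representations of }M,\\
\text{the translations }(\ell(m)f)(g)=f(m^{-1}g)\text{ for }m\in N_G(M),\\
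\text{multiplication by unitary characters of }G .
\end{array}
\end{equation}
The same construction applies to a full orthogonal group, by restriction to its identity component.

An element of the Hecke algebra acts on the family $I_P(\sigma\otimes\chi)$ by a continuous field of finite rank operators. It acts by zero on all but finitely many classes of such families \cite[Th\'eor\`eme VIII.1.2]{Wal}. So $C_r^*(G)$ acts by continuous fields of compact operators which vanish at infinity.

\section{Morita equivalences}\label{sec:Morita}

We return to the notations of Section \ref{sec:param}. Fix $\kappa\in\Irr(Z_G)$ and a $C^*$-algebra $B$.

A \emph{chart} consists of a Lie group $N$ acting properly on a manifold $Y$, a homomorphism $N\to H$, and an $N$-equivariant continuous map $Y\to X$, $y\mapsto\phi_y$. We require that the image of each stabilizer $N_y$ meets every component of $H_{\phi_y}$.

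\begin{cond}\label{cond:family}
The following are given.
\begin{enumerate}[(i)]
\item A family of charts such that $\bigsqcup Y/N\to X/H$ is injective and proper, with open image.
\item On each $Y$, an $N$-equivariant Hilbert bundle $V$. The algebra $B$ acts on these bundles by $N$-invariant continuous fields of compact operators, vanishing at infinity on $\bigsqcup Y/N$.
\item An $H$-stable set $\Sigma$ of $\kappa$-basic pairs over the image in (i), and a bijection $\Sigma/H\to\Irr(B)$, $(\phi,\rho)\mapsto\pi(\phi,\rho)$. For every $y$, compatibly with the actions of $B$ and $N_y$,
\begin{equation}\label{eq:fibre}
V_y\cong\bigoplus\nolimits_{\rho\,:\,(\phi_y,\rho)\in\Sigma}\pi(\phi_y,\rho)\otimes\rho .
\end{equation}
\end{enumerate}
\end{cond}

The bimodule in the next proof is modelled on those in \cite[\S 3]{Sol1}.

\begin{thm}\label{thm:Morita}
Assume Condition \ref{cond:family}. Then $\Sigma/H$ is the spectrum of an ideal of $A_\kappa(G)$. This ideal is Morita equivalent to $B$, by an equivalence which matches $(\phi,\rho)$ with $\pi(\phi,\rho)$.
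\end{thm}
\begin{proof}
The group $H_\phi^\circ$ acts on all $\kappa$-basic representations of $H_\phi$ by one and the same character. As $N_y$ meets every component, the $\kappa$-basic representations of $H_{\phi_y}$ remain irreducible and pairwise inequivalent on $N_y$.

Let $C$ be the algebra of all fields of operators as in Condition \ref{cond:family}.ii. It is liminal. Its irreducible representations are the nonzero multiplicity spaces of the $N_y$-representations $V_y$, with $y$ taken modulo $N$. By \eqref{eq:fibre} these restrict to the irreducible representations of $B$, each of which appears once. So $B\to C$ is injective, and by (SW) it is an isomorphism.

Let $\mf H_y\subset\mf H$ be the sum of the $\kappa$-basic subrepresentations of $H_{\phi_y}$. Let $\mc E$ be the space of $N$-invariant continuous fields of compact operators $\xi(y):V_y\to\mf H$, vanishing at infinity on $\bigsqcup Y/N$, such that $\xi(y)$ has image in $\mf H_y$. This is an $A_\kappa(G)$-$C$-bimodule, and $\xi^*\eta\in C$ for $\xi,\eta\in\mc E$.

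The operator $\xi(y)\eta(y)^*$ commutes with $N_y$. It is supported on $\mf H_y$, where $H_{\phi_y}^\circ$ acts by scalars, so it commutes with all of $H_{\phi_y}$. By the injectivity in Condition \ref{cond:family}.i, the formula
\[
a(h\phi_yh^{-1})=h\,\xi(y)\eta(y)^*h^{-1}
\]
is therefore well-defined. The map $\bigsqcup H\times_NY\to X$ is proper, so it is a quotient map onto its image, which is open and closed. Extending $a$ by zero gives a continuous function on $X$. Thus $\xi\eta^*\in A_\kappa(G)$, and $\mc E$ is an imprimitivity bimodule between the ideals spanned by the $\xi\eta^*$ and by the $\xi^*\eta$.

It remains to determine these ideals. A pair outside $\Sigma$ annihilates every $\xi\eta^*$. For $(\phi_y,\rho)\in\Sigma$, choose an $N_y$-equivariant operator $T:V_y\to\mf H$ whose image is a copy of the $H_{\phi_y}$-representation $\rho$. Since $N$ acts properly, $T$ extends to an invariant field $\xi_0$ of compact operators $V\to\mf H$, with compact support modulo $N$. By Lemma \ref{lem:open} there is an $a\in A_\kappa(G)$ with $a(\phi_y)T\neq0$. Then $\xi=a\xi_0\in\mc E$, and both $\xi\xi^*$ and $\xi^*\xi$ are nonzero in the representation labelled by $(\phi_y,\rho)$. So the first ideal has spectrum $\Sigma/H$, the second is $C$, and $\mc E$ matches the labels.
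\end{proof}

\section{Inner forms of $\GL_n$ and $\SL_n$}\label{sec:typeA}

In this section and the next, $F$ has characteristic zero. Let $\mc X$ be the group of unitary characters of $F^\times$, which we also regard as characters of $W_F$.

The character $z\mapsto z^d$ of the centre of $\U(a)$ determines an inner form $\GL_m(D)$ of $\GL_a(F)$. The division algebra $D$ depends only on the slope $d/a$. We use the following known results.
\begin{enumerate}[({G}1)]
\item There is a bijection $\phi\mapsto\delta(\phi)$ from the irreducible unitary $a$-dimensional representations of $L_F$ to the unitary discrete series of $\GL_m(D)$. It is compatible with twists by $\mc X$ \cite{HaTa,Hen,DKV}.
\item Representations of $\GL_m(D)$ induced from unitary discrete series are irreducible. Every irreducible tempered representation arises in this way, from factors that are unique up to order \cite{DKV}.
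\item For $\phi$ as in (G1), let $N_\phi$ be the group of $h\in\U(a)$ such that $h\phi h^{-1}=\chi_h\phi$ for some $\chi_h\in\mc X$. There is a unitary representation $\Lambda$ of $N_\phi$ on the space of $\delta=\delta(\phi)$, with
\[
\Lambda(h)\delta(g)\Lambda(h)^{-1}=\chi_h(\Nrd\,g)\,\delta(g),\qquad\Lambda(z)=z^d\quad(z\in\U(1)).
\]
\end{enumerate}
Statement (G3) is a theorem of Hiraga and Saito \cite[Chapter 12]{HiSa}, see also \cite[\S 5.3]{ChLi}. They construct $\Lambda$ on $N_\phi\cap\SU(a)$, with the Kottwitz character on the centre. It extends to $N_\phi$ by the second formula.

\begin{thm}\label{thm:typeA}
Let $G$ be $\GL_n$ or $\SL_n$, and let $b\in B(G)$. Then $C_r^*(G_b)\sim_M A_b$. For $\GL_n$ the equivalence induces the local Langlands correspondence. For $\SL_n$ the representations attached to $\phi$ are the constituents of the restriction of the representation attached to a lift of $\phi$.
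\end{thm}
\begin{proof}
\emph{Charts.} First let $G=\GL_n$. Then $b=(M,\kappa)$ with $M=\prod_i\GL_{n_i}$, and $\kappa$ assigns a slope to each block. Fix representatives for the $\mc X$-orbits of irreducible unitary representations of $L_F$. Take a direct sum $\phi_1\oplus\dots\oplus\phi_k\in X(M)$ of such representatives. Call two indices \emph{alike} if they belong to the same block and have the same $\phi_j$. We order the summands so that alike indices are consecutive. Put
\[
Y=\mc X^k,\qquad\phi_\chi=\bigoplus\nolimits_j\chi_j\phi_j,\qquad N=\Big(\prod\nolimits_jN_{\phi_j}\Big)\rtimes\mf S\subset H_M,
\]
where $\mf S$ permutes alike indices. We take one such chart for each choice of the multisets of summands in the blocks. The uniqueness of the decomposition into irreducibles shows that $\bigsqcup Y/N\to X(M)/H_M$ is bijective. It is proper, because $\phi|_J$ leaves only finitely many possibilities for the summands of $\phi$ up to unramified twists.

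Let $a_j=\dim\phi_j$, and let $d_j$ be $a_j$ times the slope of the block of $j$. The centralizer of $\phi_\chi$ is a product of unitary groups, one for each isotypic component in each block. It has a $\kappa$-basic representation only if all the $d_j$ are integers. In that case there is exactly one, namely the character $\rho_\chi$ which is $\det^{d_j}$ on the factor belonging to $\chi_j\phi_j$. If some $d_j\notin\Z$ we take $V=0$. Otherwise put $\delta_j=\delta(\phi_j)$ and
\[
V_\chi=I_P(\chi_1\delta_1\otimes\dots\otimes\chi_k\delta_k).
\]
By (G1) and (G2), these representations give a bijection from $\Irr(A_b)$ to the tempered dual of $G_b$.

\emph{The action of $N$.} The groups $N_{\phi_j}$ act on the bundle $V$ by applying (G3) to the values of functions. For $w\in\mf S$, let $m_w\in G_b$ be the block permutation matrix and let $T_w$ permute the tensor factors. By \eqref{eq:natural} the operators
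\[
u_0(w,\chi)=R_{P|m_wPm_w^{-1}}\circ T_w\circ\ell(m_w):V_\chi\to V_{w\chi}
\]
extend this to an action of $N$.

The group $\mc X$ acts diagonally on $Y$. This lifts to $V$: let $\eta$ act as multiplication by $\eta\circ\Nrd$, where $\Nrd$ is the product of the reduced norms of the blocks. This action commutes with the $N_{\phi_j}$. It commutes with $u_0(w,\chi)$ up to the sign
\[
\eta(\Nrd\,m_w)=\prod\nolimits_{i<j,\ w(i)>w(j)}\eta(-1)^{a_j}.
\]
To remove this sign, put $c_j=1$ for even $a_j$, and for odd $a_j$ put
\[
c_j(\chi,\chi')=\begin{cases}\chi(-1)&\text{if }\chi(-1)=\chi'(-1),\\ \sqrt{-1}\,\chi(-1)&\text{otherwise.}\end{cases}
\]
Then $c_j(\chi,\chi')c_j(\chi',\chi)=1$ and $c_j(\eta\chi,\eta\chi')=\eta(-1)^{a_j}c_j(\chi,\chi')$. A self-twist of $\phi_j$ has order dividing $a_j$, so it does not affect $c_j$. Therefore
\[
u(w,\chi)=\prod\nolimits_{i<j,\ w(i)>w(j)}c_j(\chi_i,\chi_j)\cdot u_0(w,\chi)
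\]
again defines an action of $N$, and this one commutes with $\mc X$.

Let $s$ exchange alike indices $j,j+1$, and suppose that $\chi_j=\chi_{j+1}$. Then $u(s,\chi)$ is induced from an involution of the irreducible representation $\chi_j\delta_j\times\chi_j\delta_j$, so it is a sign. By $\mc X$-equivariance this sign does not depend on $\chi$. Replacing $c_j$ by $-c_j$ on the whole class of $j$ if necessary, we arrange that it is $(-1)^{d_j}=\rho_\chi(s)$.

Every $N$-orbit contains a point $\chi$ at which isomorphic summands in a block have equal $\chi_j$. There $N_\chi$ is generated by $\U(1)^k$ and by transpositions, which are conjugate under $\mf S$ to those just considered. So $N_\chi$ acts on $V_\chi$ by $\rho_\chi$. Thus Condition \ref{cond:family} holds for $M$, and Theorem \ref{thm:Morita} settles the case of $\GL_n$.

\emph{Special linear groups.} An element $b'\in B(\SL_n)$ is an element $b\in B(\GL_n)$ for which $\kappa$ is trivial on the scalars $\U(1)$. The group $G_{b'}$ is the kernel of $\Nrd$ on $G_b$. The compact dual of its Levi subgroup $M'$ is $H'=H_M/\U(1)$. Every parameter for $M'$ lifts to $M$ \cite{Lab}, and after a twist the lift is bounded. Hence $X(M')=X(M)/\mc X$. Put
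\[
Y'=Y/\mc X,\qquad V'=V/\mc X,\qquad N'=N/\U(1).
\]
The scalars act trivially on $V$, because $\sum_jd_j=0$. So $V'$ is an $N'$-equivariant bundle of $G_{b'}$-representations, and $\bigsqcup Y'/N'\to X(M')/H'$ is a proper bijection.

Let $y\in Y'$ be the image of $\chi$. Let $\mc X_\chi$ be the finite group of self-twists of $\phi_\chi$, which is also that of the irreducible $G_b$-representation $V_\chi$. We have $\pi_0(H'_{\phi_y})=\mc X_\chi$. The group $N'_y$ surjects onto $\mc X_\chi$, and the kernel acts on $V'_y\cong V_\chi$ by $\rho_\chi$. An element of $N'_y$ above $\eta$ acts by an intertwiner between $V_\chi$ and its twist by $\eta$.

Such intertwiners, one for each $\eta\in\mc X_\chi$, form a basis of $\mr{End}_{G_{b'}}(V_\chi)$ \cite[Chapter 2]{HiSa}. So this commutant is the twisted group algebra of $\mc X_\chi$ whose simple modules are the $\kappa$-basic representations of $H'_{\phi_y}$. The double centralizer theorem gives \eqref{eq:fibre}, with pairwise inequivalent irreducible $\pi(\phi_y,\rho)$.

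Every irreducible tempered representation of $G_{b'}$ occurs in an irreducible tempered representation of $G_b$, which is unique up to $\mc X$ (loc.\ cit.). Hence $\pi$ is a bijection, and Theorem \ref{thm:Morita} applies.
\end{proof}

\section{Classical groups}\label{sec:classical}

Let $G$ be a quasi-split symplectic, special orthogonal or unitary group. We count the split $\SO_2$ as $\GL_1$. Let $E$ be the quadratic extension in the unitary case, and $E=F$ otherwise. The characters $\kappa$ of $Z_G$ label the pure inner forms $G_\kappa$. In the even orthogonal case, let $G_\kappa^+$ and $H^+$ be the full orthogonal groups. In the other cases put $G_\kappa^+=G_\kappa$ and $H^+=H$.

A parameter is a unitary representation of $L_E$ with a self-duality of a fixed sign, or a conjugate self-duality in the unitary case \cite[\S 8]{GGP}. We write $\psi^*$ for the dual, respectively the conjugate dual. The groups $\pi_0(H^+_\phi)$ are elementary abelian $2$-groups. We use the local Langlands correspondence in the following form.
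\begin{enumerate}[({L}1)]
\item There is a bijection $(\phi,\rho)\mapsto\pi(\phi,\rho)$ onto the tempered dual of $G_\kappa^+$, from the $H^+$-orbits of pairs with $\phi\in X$, $\rho\in\Irr(\pi_0(H^+_\phi))$ and $\rho|_{Z_G}=\kappa$. The discrete series correspond to the $\phi$ with finite $H_\phi$.
\item If $\phi=\psi\oplus\phi'\oplus\psi^*$ with $\psi$ irreducible, then the induced representation $\delta(\psi)\rtimes\pi(\phi',\rho')$ is the direct sum of the $\pi(\phi,\rho)$ such that $\rho$ extends $\rho'$.
\item If there are two summands in (L2), the normalized self-intertwining operator is not scalar.
\item In the even orthogonal case, $\pi(\phi,\rho\otimes\det)=\pi(\phi,\rho)\otimes\det$.
\end{enumerate}
See \cite{Art2,Mok,AtGa,AGIKMS} for the quasi-split groups and \cite{KMSW,ChZo,Ish} for their pure inner forms. Properties (L2) and (L3) are part of the local intertwining relation. These works rely on the twisted weighted fundamental lemma, for which we refer to \cite{HaDu}.

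\begin{thm}\label{thm:classical}
For every $b\in B(G)$ there is a Morita equivalence $C_r^*(G_b)\sim_M A_b$ which induces the local Langlands correspondence. In the even orthogonal case this means that, on the orthogonal factor, $(\phi,\rho|_{H_\phi})$ is matched with a constituent of the restriction of $\pi(\phi,\rho)$.
\end{thm}
\begin{proof}
A Levi subgroup of $G$ is a product of groups $\mr{Res}_{E/F}\GL_a$ and at most one group of the same type as $G$. Both algebras decompose accordingly as tensor products, up to Morita equivalence. By Shapiro's lemma, the parameter space of $\mr{Res}_{E/F}\GL_a$ is induced from the $\U(a)$-space of parameters of $\GL_a$ over $E$. So Theorem \ref{thm:typeA} handles these factors, and we may assume that $b=(G,\kappa)$ is basic. We first work with $G_\kappa^+$ and $H^+$.

\emph{Step 1: charts.} Every parameter has the form
\[
\phi_0=\bigoplus\nolimits_{j=1}^k(\psi_j\oplus\psi_j^*)\oplus\phi_- ,
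\]
with $\psi_j$ irreducible and $H^+_{\phi_-}$ finite. Here $\phi_-$ is the sum of the irreducible summands that have the sign of $\phi_0$ and odd multiplicity, each taken once.

Fix representatives for the irreducible unitary representations of $L_E$ modulo duality and unramified twists. If $\psi^*$ is an unramified twist of $\psi$, we choose the representative so that $\psi^*\cong\psi$. We take one chart for each class of $\phi_-$ and each multiset of representatives $\psi_j$ of the right total dimension.

Let $S\cong\U(1)^k$ be the torus of scalars on the $\psi_j$. It is a maximal torus of $H_{\phi_0}$. For $x\in Y=\Lie(S)$, let $\phi_x$ be the twist of $\phi_0$ by the unramified homomorphism $\Fr\mapsto\exp(x)$. Its summands are twists $\psi_j(x_j)$. We scale the coordinates on $Y=\R^k$ so that $\psi_j(x_j)\cong\psi_j$ if and only if $x_j\in\Z$.

Let $\mc W$ be the group of affine maps of $Y$ generated by the translations in $\Z^k$, the permutations of indices with equal $\psi_j$, and the maps $x_j\mapsto-x_j$ for $\psi_j^*\cong\psi_j$. It is a product of groups
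\begin{equation}\label{eq:wreath}
\Z\wr S_l\qquad\text{and}\qquad(\Z\rtimes\{\pm1\})\wr S_l .
\end{equation}
The parameters $\phi_x$ and $\phi_{x'}$ are $H^+$-conjugate if and only if $x'\in\mc Wx$. Put
\[
N=\{(h,w)\in H^+\times\mc W:\ h\phi_xh^{-1}=\phi_{wx}\text{ for all }x\}.
\]
An isomorphism between isotropic summands extends to an isometry of their hyperbolic sums, so $N\to\mc W$ is surjective. For symplectic $G$ one corrects the determinant by a sign on $\phi_-$. The kernel is $S\times H^+_{\phi_-}$. The stabilizer $N_x$ is the normalizer of the maximal torus $S$ in $H^+_{\phi_x}$, so it meets every component. The map $\bigsqcup Y/N\to X/H^+$ is bijective, and it is proper for the same reason as in Section \ref{sec:typeA}.

Let $\epsilon:N\to H^+_{\phi_-}$ be restriction to the space of $\phi_-$, multiplied by its determinant if $G$ is symplectic. This homomorphism is the identity on $H^+_{\phi_-}$. So every $w\in\mc W$ has a lift $(h_w,w)\in\ker\epsilon$, which is unique up to $S$.

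\emph{Step 2: intertwining operators.} Let $\rho_-\in\Irr(H^+_{\phi_-})$ be such that $\rho_-\circ\epsilon$ equals $\kappa$ on $Z_G$. Put $\sigma=\pi(\phi_-,\rho_-)$ and $\delta_j=\delta(\psi_j)$. By (L2),
\begin{equation}\label{eq:Ix}
I_x:=\delta_1(x_1)\times\dots\times\delta_k(x_k)\rtimes\sigma=\bigoplus\nolimits_{\rho\text{ extends }\rho_-}\pi(\phi_x,\rho).
\end{equation}
We construct an action of $\mc W$ on the bundle $(I_x)_{x\in Y}$. For a generator $w$ we take
\[
u(w,x)=R_{P|mPm^{-1}}\circ T\circ\ell(m):I_x\to I_{wx},
\]
with $m$ and $T$ as follows.
\begin{itemize}
\item If $\psi_j^*\not\cong\psi_j$, the generator is $x_j\mapsto x_j+1$. We take $m=1$ and a unitary isomorphism $T:\delta_j(0)\to\delta_j(1)$.
\item If $\psi_j^*\cong\psi_j$, the generators are the reflections of $x_j$ in $0$ and in $\frac12$. Let $m\in G_\kappa^+$ exchange the two isotropic subspaces of the $j$-th block, with $m^2=\pm1$ on that block. It acts trivially on the other blocks, and by $\pm1$ on the space underlying the group of $\sigma$. Let $T$ be a unitary operator that identifies $m\cdot\delta_j(x_j)$ with $\delta_j(wx_j)$. Then $u(w,wx)u(w,x)$ is a scalar independent of $x$. We rescale $T$ to make it $1$.
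\item For a permutation we take the block permutation matrix and the permutation of tensor factors.
\end{itemize}
We make the same choices for equal $\psi_j$, independently of $\sigma$. The pairs $(m,T)$ for different $j$ commute, and they are permuted by the symmetric groups. The group $\Z\rtimes\{\pm1\}$ is the free product of the groups generated by its two reflections. By \eqref{eq:natural} and the multiplicativity of $R$, the defining relations of \eqref{eq:wreath} are therefore satisfied.

\emph{Step 3: signs.} We claim that every reflection $r\in\mc W$ has a sign $c(r)$ such that
\begin{equation}\label{eq:sign}
u(r,x)\text{ acts on }\pi(\phi_x,\rho)\subset I_x\text{ by }c(r)\rho(h_r),\quad\text{for all }\rho\text{ and all }x\text{ with }rx=x .
\end{equation}
The sum \eqref{eq:Ix} is multiplicity-free, and $u(w,x)$ sends $\pi(\phi_x,\rho)$ to $\pi(\phi_{wx},h_w\cdot\rho)$. So \eqref{eq:sign} for $r$ implies \eqref{eq:sign} for all its conjugates, with the same sign. Two cases remain.

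Suppose that $r$ exchanges $j$ and $j+1$. On its wall, $u(r,x)$ is induced from an involution of the irreducible representation $\delta_j(x_j)\times\delta_j(x_j)$. So it is a sign, which is constant by continuity. On the other hand, $h_r$ lies in $H_{\phi_x}^\circ$, so $\rho(h_r)=1$.

Suppose that $r$ is the reflection of $x_j$ in $a$. Put $\phi'=\psi_j(a)\oplus\phi_-\oplus\psi_j(a)^*$. We may take $h_r\in H^+_{\phi'}$, and then $h_r$ and $H^+_{\phi_-}$ generate $\pi_0(H^+_{\phi'})$. Use an operator $R_{P'|P}$ to move the $j$-th factor next to $\sigma$. On the wall, $u(r,x)$ is then induced from a fixed involution of
\[
\delta_j(a)\rtimes\sigma=\bigoplus\nolimits_{\rho'\text{ extends }\rho_-}\pi(\phi',\rho').
\]
There are one or two summands. If there are two, they have opposite values of $\rho'(h_r)$, and by (L3) the involution acts on them by opposite signs. In both cases it acts by $c(r)\rho'(h_r)$ for a single sign $c(r)$. By (L2), $\pi(\phi_x,\rho)$ lies in the part of $I_x$ induced from $\pi(\phi',\rho|_{H^+_{\phi'}})$. This proves \eqref{eq:sign}.

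The function $c$ extends to a character of $\mc W$. In a factor $\Z\wr S_l$ all reflections are conjugate, and we use the trivial or the sign character of $S_l$. The other factors in \eqref{eq:wreath} are affine Coxeter groups, and in a Coxeter group every conjugation-invariant sign function on the reflections extends.

Now let $(h,w)\in N$ act on the bundle $(I_x)$ by
\[
\rho_-(\epsilon(h,w))\,c(w)\,u(w,x).
\]
The stabilizers in the groups \eqref{eq:wreath} are generated by reflections. So $N_x$ is generated by $S\times H^+_{\phi_-}$ and the $(h_r,r)$ with $rx=x$. By \eqref{eq:sign} it acts on $\pi(\phi_x,\rho)$ by $\rho$. Summing over $\rho_-$, we obtain an $N$-equivariant bundle with fibres
\[
V_x=\bigoplus\nolimits_{\rho|_{Z_G}=\kappa}\pi(\phi_x,\rho)\otimes\rho .
\]
Here $\nu_\kappa=0$, so the $\kappa$-basic representations are exactly those in (L1). Unless $G$ is even orthogonal, Theorem \ref{thm:Morita} finishes the proof.

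\emph{Step 4: even orthogonal groups.} By (L4) there is a unitary involution $D_-$ of $\bigoplus_{\rho_-}\pi(\phi_-,\rho_-)$ with $D_-g=\det(g)gD_-$. If $\phi_-=0$ we take $D_-=1$. Define an involution of the bundle $V$ by $(Df)(g)=\det(g)D_-f(g)$. We claim that
\begin{equation}\label{eq:D}
Dg=\det(g)\,gD\quad(g\in G_\kappa^+),\qquad Dn=\det(h)\,nD\quad(n=(h,w)\in N).
\end{equation}
The first relation is clear. By \eqref{eq:natural}, the second holds on each summand $(I_x)$ up to a scalar that does not depend on $x$. If $n$ fixes a point $x$, this scalar is $1$, because $D$ maps $\pi(\phi_x,\rho)$ to $\pi(\phi_x,\rho\otimes\det)$. It is also $1$ for $n=(h_w,w)$ with $w$ a translation in a factor $\Z\wr S_l$, since then $m=1$, $c(w)=1$ and $\det h_w=1$. These elements generate $N$, which proves \eqref{eq:D}.

Let $V^\pm$ be the eigenbundles of $D$, and put $N'=\{(h,w)\in N:\det h=1\}$. If $N'\neq N$, we take the chart $(Y,N')$ with the bundle $V^+$. If $N'=N$, we take in addition its conjugate by an element of $H^+\setminus H$, with the bundle $V^-$. These charts cover $X/H$ bijectively and properly.

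Suppose that $\det$ is nontrivial on $H^+_{\phi_x}$. By (L4) each $\pi(\phi_x,\rho)$ remains irreducible on $G_\kappa$. The fibre $V_x^+$ contains one copy of this restriction for each pair $\{\rho,\rho\otimes\det\}$, that is, for each $\kappa$-basic representation of $H_{\phi_x}$.

Otherwise each $\pi(\phi_x,\rho)$ splits into two inequivalent irreducible $G_\kappa$-representations, the eigenspaces of $D$. The $H^+$-orbit of $\phi_x$ splits into two $H$-orbits. By \eqref{eq:D} and our choice of charts, one orbit receives $V_x^+$ and the other receives $V_x^-$. In both cases Condition \ref{cond:family} holds, and Theorem \ref{thm:Morita} applies.
\end{proof}

\section{Iwahori--Hecke algebras}\label{sec:Iwahori}

Let $F$ be any non-archimedean local field, with residue field of order $q$. Let $G$ be split with connected centre, so that $\widehat G$ has simply connected derived group. Its Iwahori--Hecke algebra is the affine Hecke algebra $\mc H=\mc H(\mc R,q)$ of the root datum of $\widehat G$. The irreducible representations of the completion $C_r^*(\mc R,q)$ are the irreducible tempered $\mc H$-modules \cite{Opd,DeOp}.

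A parameter $\phi\in X$ which is trivial on $I_F$ consists of $\theta:\SU(2)\to H$ and $s\in Z_H(\theta)$. Complexify $\theta$ and put
\[
u=\theta\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad t=\theta\begin{pmatrix}q^{1/2}&0\\0&q^{-1/2}\end{pmatrix}.
\]
Let $\mc B_u$ be the variety of Borel subgroups of $\widehat G$ that contain $u$. We recall three results of Kazhdan and Lusztig \cite{KaLu}, with complex coefficients throughout.
\begin{enumerate}[({K}1)]
\item Let $D$ be a diagonalizable subgroup of $\{(g,z)\in\widehat G\times\C^\times:gug^{-1}=u^z\}$ which contains $(st,q)$. Then $K_0^D(\mc B_u)$ is a finitely generated projective $R(D)$-module with an action of the generic affine Hecke algebra. Its fibre at $(st,q)$ is the standard module $M_\phi$, on which $\pi_0(H_\phi)$ acts (\S\S 5.11--5.12).
\item The nonzero modules $\Hom_{H_\phi}(\rho,M_\phi)$, with $(\phi,\rho)$ taken modulo $H$, are the irreducible tempered $\mc H$-modules, without repetition (Theorems 7.12 and 8.2).
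\item Let $\widehat L$ be a Levi factor of a parabolic subgroup $\widehat P$, with $u,st\in\widehat L$. The natural map from the module induced from the standard module for $\widehat L$ to $M_\phi$ is bijective, provided that $q$ is not an eigenvalue of $st$ on the cokernel of $1-u$ in $\Lie\,\widehat G/\Lie\,\widehat P$ (Theorem 6.2).
\end{enumerate}

\begin{thm}\label{thm:Iwahori}
$C_r^*(\mc R,q)$ is Morita equivalent to the ideal of $A_1$ whose spectrum consists of the $(\phi,\rho)$ with $\phi|_{I_F}=1$ and $\Hom_{H_\phi}(\rho,M_\phi)\neq0$. The equivalence induces the bijection \textup{(K2)}.
\end{thm}
\begin{proof}
Take $\theta$ up to conjugacy, and choose an element $s_0$ in one component from each conjugacy class of components of $Z_H(\theta)$. Let $S$ be a maximal torus of $Z_H(\theta,s_0)$. Put $Y=s_0S$, and let $N$ be the normalizer of $Y$ in $Z_H(\theta)$.

Every element of the component of $s_0$ is conjugate into $Y$ \cite[\S IV.4]{BtD}. For every $s\in Y$, the torus $S$ is maximal in $Z_H(\theta,s)$. The conjugacy of maximal tori shows that $N_s$ meets every component of $Z_H(\theta,s)$, and that conjugate points of $Y$ are $N$-conjugate. So these finitely many charts satisfy Condition \ref{cond:family}.i.

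Let $D$ be the Zariski closed subgroup generated by the $(st,q)$ with $s\in Y$. It is diagonalizable and normalized by $N$. By (K1), the modules $M_{\phi_s}$ form an $N$-equivariant vector bundle $V$ of $\mc H$-modules over $Y$.

We need a continuous $\mc H$-invariant inner product on $V$. Put $\widehat L=Z_{\widehat G}(S)$. The torus $S$ is central in $\widehat L$ and acts trivially on its flag variety. So the analogous bundle for $\widehat L$ is the family of twists of its fibre at $s_0$ by the unitary characters in $S$. By (K2) for $\widehat L$, that fibre is a direct sum of irreducible tempered modules, and hence it is unitary. The induced family therefore has a continuous invariant inner product \cite[Proposition 4.19]{Opd}.

The cokernel in (K3) is spanned by lowest weight vectors for $\theta$. The eigenvalues of $st$ on it have absolute value at most $1$, so none equals $q$. Thus the natural bundle map from the induced family to $V$ is an isomorphism. Transfer the inner product to $V$ and average it over the compact group $N$.

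The fibres are now unitary and tempered, so the action of $\mc H$ extends to $C_r^*(\mc R,q)$. The centre of $H$ acts trivially on $M_\phi$, and Condition \ref{cond:family}.iii is (K2). Apply Theorem \ref{thm:Morita}.
\end{proof}

\section{Topological K-theory}\label{sec:K}

Let $F$ have characteristic zero.

\begin{cor}\label{cor:BC}
Let $G$ be as in Theorem \ref{thm:typeA} or Theorem \ref{thm:classical}. Then
\[
\bigoplus_{b\in B(G)}K_*^{G_b}(\mc B(G_b))\cong\bigoplus_{b\in B(G)}K_*(C_r^*(G_b))\cong K_H^*(X).
\]
The second isomorphism respects the decomposition according to the connected components of $X/H$.
\end{cor}
\begin{proof}
The first map is the Baum--Connes assembly map, which is bijective by \cite{Laf}. The second comes from Morita invariance and Theorem \ref{thm:split}. Both the bimodules and the maps $t_b$ were constructed over $X/H$.
\end{proof}

In particular $K_*(C_r^*(G(F)))$ is a direct summand of $K_H^*(X)$. We finish by exhibiting torsion in it. The hypothesis of the next theorem holds whenever $m$ is a power of the residual characteristic or divides $q-1$. So every $m\geq2$ occurs for a suitable $F$.

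\begin{thm}\label{thm:torsion}
Suppose that $\mf o_F^\times$ has a character of order $m\geq2$, and put $n=2m^2+m$. Then $\Z/m\Z$ is a direct summand of $K_0(C_r^*(\SL_n(F)))$.
\end{thm}
\begin{proof}
First we check that every finite subgroup $\mc A\subset\mc X$ is the group of self-twists of an irreducible unitary representation of $W_F$ of dimension $|\mc A|$. Let $E/F$ be the corresponding abelian extension. For $1\neq\gamma\in\mr{Gal}(E/F)$, consider the unitary characters $\omega$ of $E^\times$ such that $\omega^\gamma/\omega$ is Galois-invariant. They are trivial on the infinite group $(1-\gamma)^2E^\times$, so they form a subgroup of infinite index. Finitely many such subgroups do not cover the character group. For $\omega$ outside them, $\mr{Ind}_{W_E}^{W_F}\omega$ is irreducible, and its self-twists are exactly the characters that are trivial on $W_E$.

Choose $\chi\in\mc X$ of order $m$ whose restriction to $\mf o_F^\times$ has order $m$. Let $\eta$ be unramified with $\eta(\Fr)=e^{2\pi i/m^2}$. Let $\psi$ and $\psi'$ be irreducible of dimension $m^2$, with self-twist groups $\langle\chi,\eta^m\rangle$ and $\langle\chi\eta^{-1}\rangle$. These groups differ, so $\psi'$ is not a twist of $\psi$. In both, the unramified elements form the subgroup of order $m$. Put
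\[
\phi=\bigoplus\nolimits_{j\in\Z/m\Z}\chi^j\ \oplus\psi\oplus\psi' .
\]
The component of $\phi$ in $X(\GL_n)/\U(n)$ is a torus with coordinates $((z_j)_j,u,v)$. Here $z_j$ is the value at $\Fr$ of the unramified twist of $\chi^j$, while $u$ and $v$ are the $m$-th powers of the corresponding values for $\psi$ and $\psi'$.

The stabilizer of this torus in $\mc X$ is the product of $\langle\chi\rangle$ and the unramified characters. The latter act by $(z_j,u,v)\mapsto(zz_j,z^mu,z^mv)$. The quotient by them is $T\times S^1$, where $S^1$ has the coordinate $v/u$ and $T$ is the torus with character lattice
\[
L=\Big\{a\in\Z^m:\ m\text{ divides }\sum a_j\Big\}=L_0\oplus\Z(1,\dots,1),\qquad L_0=\Big\{a:\sum a_j=0\Big\}.
\]
The character $\chi$ acts on $T$ by a cyclic shift $\sigma$ of the $z_j$. Since $\chi\psi\cong\psi$ and $\chi\psi'\cong\eta\psi'$, it multiplies $v/u$ by $e^{2\pi i/m}$.

So the stabilizer acts freely. The resulting component $\Omega$ of $X(\SL_n)/H$ is the mapping torus of $\sigma$, and all centralizers over $\Omega$ are connected. Their only representation of slope zero is the trivial one. Hence the projection onto an $H$-fixed vector of $\mf H$ is full in the summand of $A_1$ over $\Omega$, and that summand is Morita equivalent to $C(\Omega)$. By Theorem \ref{thm:typeA}, $K^0(\Omega)$ is a direct summand of $K_0(C_r^*(\SL_n(F)))$.

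The exact sequence of the mapping torus is
\[
0\to\mr{coker}\big(1-\sigma\,|\,K^1(T)\big)\to K^0(\Omega)\to\ker\big(1-\sigma\,|\,K^0(T)\big)\to0 .
\]
It splits, because the last group is free. The $\sigma$-module $K^1(T)=\Lambda^{\mr{odd}}L$ has $L_0$ as a direct summand, and $L_0/(1-\sigma)L_0\cong\Z/m\Z$.
\end{proof}

\end{document}
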